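\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Coxeter}[1]{\mathsf{C}_{W}({#1})}

\title[Distance of Coxeter Codes by Folding]{Minimum Distance of Coxeter Codes by Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Coxeter code of order $r$ of a finite Coxeter system $(W,S)$ of rank $m$ is the binary code generated by the standard cosets of rank $m-r$. Confirming a conjecture of N.~Coble and A.~Barg, a recent paper by A.~Barg, Q.~Gashi, and T.~Xu shows that its minimum distance is the least order of a standard parabolic subgroup of that rank. We give a short and elementary proof of this theorem. The code is closed under folding $W$ along the wall of any simple reflection, and this forces one of its minimum-weight codewords to be the indicator of a standard parabolic subgroup.
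\end{abstract}

\maketitle

\section{Introduction}
Consider a finite Coxeter system $(W,S)$ of rank $m=|S|$. Each subset $I\subseteq S$ generates a \emph{standard parabolic subgroup} $W_I$, whose left cosets $wW_I$ are called \emph{standard cosets of rank $|I|$}. Our reference for Coxeter groups is \cite{BB05}.

For $0\le r\le m$, the \emph{Coxeter code} of order $r$, due to Coble and Barg \cite{CB}, is the binary linear code
\begin{equation}\label{eq:code}
  \Coxeter{r}:=\Span_{\FF_2}\{\1_{wW_I}\mid w\in W,\ I\subseteq S,\ |I|=m-r\},
\end{equation}
where $\1_X$ is the indicator vector of $X\subseteq W$. If $W=\ZZ_2^m$, then the standard cosets are the subcubes of the Boolean cube, and \eqref{eq:code} is the Reed--Muller code $RM(r,m)$ \cite[Ch.13]{MS77}.

Write $\dist(C)$ for the least Hamming weight of a nonzero vector in a linear code $C$. Coble and Barg proved that $\dist(\Coxeter{r})\ge 2^{m-r}$. They conjectured that the distance is always attained by one of the generators in \eqref{eq:code}, and they verified this for $r\ge\lfloor m/2\rfloor$. The general case was settled by Barg, Gashi, and Xu, and our purpose is to give a simpler proof of their result:

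\begin{theorem}[{\cite[Thm.1.1]{BGX}}]\label{thm:main}
For every finite Coxeter system $(W,S)$ of rank $m$ and every $0\le r\le m$,
\[
  \dist(\Coxeter{r})=d_r,\qquad\text{where}\quad d_r:=\min_{I\subseteq S,\ |I|=m-r}|W_I|.
\]
\end{theorem}

The proof in \cite{BGX} is an induction on $r$. It uses the descent basis of \cite{CB} to identify $\Coxeter{r}/\Coxeter{r-1}$ with a direct sum of ``shadow codes,'' and it finds their distances by means of retractions built from the Bruhat order and the Demazure product. A second proof in the same paper, through majority-logic decoding, depends on the same basis and retractions. These are the only earlier proofs known to us.

We replace these constructions with one extremal argument. For $s\in S$, \emph{fold} the group by sending each $w$ to the shorter of $w$ and $sw$. Folding takes codewords to codewords and does not increase weight (Sec.~\ref{sec:foldings}). It follows that a minimum-weight codeword lying as close to the identity as possible is the indicator of a subgroup $W_K$, and a single parity check gives $|K|\ge m-r$ (Sec.~\ref{sec:distance}). The argument starts from the definition \eqref{eq:code} and uses only the three textbook facts listed in Sec.~\ref{sec:prelim}.

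The tools themselves are classical. Foldings of Coxeter complexes are due to Tits \cite{Tits74}; see also \cite[Ch.3]{AB08}. Pushing an extremal set toward a fixed chamber by reflections is the idea of Harper's stabilization method for isoperimetric problems \cite{Harper04}, and Conlon and Lee \cite{CL17} use repeated foldings of parabolic cosets to prove inequalities for graph norms. The final parity check is an instance of the even-overlap property of standard cosets observed in \cite{CB}. Our contribution is the application of foldings to the distance problem.

\section{Preliminaries}\label{sec:prelim}
We denote the identity of $W$ by $e$ and the length function by $\ell$, and we put $K^c=S\setminus K$ for $K\subseteq S$. The facts about Coxeter groups that we take as known are the following.
\begin{itemize}
\item[(C1)] \cite[Sec.1.4]{BB05} Multiplying an element of $W$ by a generator $s\in S$, on either side, changes its length by exactly $1$.
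\item[(C2)] \cite[Sec.1.5]{BB05} (Exchange property) If $\ell(sw)<\ell(w)$ for some $s\in S$, then any reduced word of $w$ becomes a word for $sw$ upon deleting a suitable letter.
\item[(C3)] \cite[Sec.2.4]{BB05} For every $K\subseteq S$, we have $W_K\cap W_{K^c}=\{e\}$.
\end{itemize}

Codes are regarded as subspaces of $R=\FF_2[W]$, with $\1_X=\sum_{w\in X}w$. The \emph{weight} and the \emph{total length} of a vector $c=\1_X$ are
\[
  \wt(c)=|X|\qquad\text{and}\qquad L(c)=\sum_{w\in X}\ell(w).
\]
For $s\in S$, let
\[
  H_s=\{w\in W:\ell(sw)>\ell(w)\}.
\]
By (C1), the set $H_s$ contains exactly one element of each pair $\{w,sw\}$. Geometrically, it is the half of $W$ on the same side of the wall of $s$ as $e$. The next lemma is a form of the well-known folding condition \cite[Sec.2.3]{AB08}, and we include its proof for completeness.

\begin{lemma}\label{lem:wall}
Let $s,t\in S$. If $x\in H_s$ and $xt\notin H_s$, then $sx=xt$.
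\end{lemma}

\begin{proof}
By (C1), we have $\ell(xt)=\ell(sxt)+1\ge\ell(sx)=\ell(x)+1$. Hence, if $t_1\cdots t_k$ is a reduced word of $x$, then $t_1\cdots t_kt$ is a reduced word of $xt$. By (C2), deleting one of its letters gives a word for $sxt$. If that letter were some $t_i$, then cancelling the final $t$ would give $\ell(sx)<k$, contrary to $x\in H_s$. So the last letter is deleted, and $sxt=x$.
\end{proof}

\section{Foldings}\label{sec:foldings}
This section records the effect of a folding, first on an arbitrary vector and then on the generators of a Coxeter code.

\begin{definition}\label{def:fold}
For $s\in S$, the \emph{$s$-folding} is the $\FF_2$-linear map $f_s:R\to R$ defined on group elements by
\[
  f_s(w)=\begin{cases} w,&\text{if } w\in H_s,\\ sw,&\text{if } w\notin H_s.\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:fold}
Let $s\in S$ and $c=\1_X\in R$.
\begin{enumerate}
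\item[{\rm(a)}] We have $f_s(c)=0$ if and only if $sX=X$.
\item[{\rm(b)}] We have $\wt(f_s(c))\le\wt(c)$ and $L(f_s(c))\le L(c)-|X\setminus H_s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of $f_s(c)$ consists of those $w\in H_s$ for which exactly one of $w$ and $sw$ lies in $X$, which gives (a). This support is contained in $\{f_s(w):w\in X\}$. Since $f_s$ fixes the elements of $H_s$ and shortens every other element by $1$, we obtain (b).
\end{proof}

\begin{proposition}[Invariance under folding]\label{prop:invariance}
Let $s\in S$ and let $\Omega$ be a left coset of $W_I$, where $I\subseteq S$. Then $f_s(\1_\Omega)$ equals $\1_\Omega$, $\1_{s\Omega}$, or $0$. In particular, $f_s(\Coxeter{r})\subseteq\Coxeter{r}$.
\end{proposition}

\begin{proof}
If $\Omega\subseteq H_s$, then $f_s(\1_\Omega)=\1_\Omega$. If $\Omega\cap H_s=\varnothing$, then $f_s(\1_\Omega)=\1_{s\Omega}$. In the remaining case, $\Omega$ meets both $H_s$ and its complement. Any two elements of $\Omega$ are joined by a sequence of right multiplications by elements of $I$, so there exist $x\in\Omega\cap H_s$ and $t\in I$ with $xt\notin H_s$. Lemma~\ref{lem:wall} gives
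\[
  s\Omega=sxW_I=xtW_I=\Omega,
\]
and so $f_s(\1_\Omega)=0$ by Lemma~\ref{lem:fold}(a). The last assertion follows by linearity, since $s\Omega$ is again a left coset of $W_I$.
\end{proof}

\begin{remark}
The three cases above are those of Deodhar's lemma on parabolic cosets \cite{Deodhar77}. The proposition is also a binary counterpart of the fact that sorting operators preserve antisymmetries in the group algebra; see Hivert and Thi\'ery \cite{HT09}.
\end{remark}

\section{Minimum distance of Coxeter codes}\label{sec:distance}
We now locate a minimum-weight codeword in any code that is closed under foldings, and then deduce Theorem~\ref{thm:main}.

\begin{proposition}[Extremal codeword]\label{prop:extremal}
Let $C\subseteq R$ be a nonzero linear code such that $f_s(C)\subseteq C$ for all $s\in S$. Then $\1_{W_K}$ is a minimum-weight codeword of $C$ for some $K\subseteq S$.
\end{proposition}

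\begin{proof}
Among the nonzero codewords of minimum weight, choose $c=\1_X$ with the smallest total length, and put $K=\{s\in S: sX=X\}$. We claim that, for $s\in S$,
\begin{equation}\label{eq:descent}
  \text{if $w\in X$ and $\ell(sw)<\ell(w)$, then $s\in K$.}
\end{equation}
Indeed, in this situation Lemma~\ref{lem:fold}(b) shows that the codeword $f_s(c)$ has weight at most $\wt(c)$ and total length less than $L(c)$. By the choice of $c$ it must be zero, so $sX=X$ by Lemma~\ref{lem:fold}(a).

Let $w\in X$ have a reduced word $t_1\cdots t_k$. By \eqref{eq:descent} we have $t_1\in K$, and therefore $t_1w=t_2\cdots t_k\in X$. Repeating this step, we find that every $t_i$ lies in $K$ and that $e\in X$. The first conclusion shows that $X\subseteq W_K$. The second shows that $W_K\subseteq X$, because $X$ is stable under left multiplication by $W_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
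The generators in \eqref{eq:code} give $\dist(\Coxeter{r})\le d_r$. By Propositions~\ref{prop:invariance} and~\ref{prop:extremal}, the code has a minimum-weight codeword $\1_{W_K}$. Write it as a sum of indicators of standard cosets of rank $m-r$. Since $|W_K\cap W_{K^c}|=1$ by (C3), one of these cosets, say $wW_I$, meets $W_{K^c}$ in an odd number of elements. If there were a generator $t\in I\cap K^c$, then $wW_I\cap W_{K^c}$ would split into pairs $\{x,xt\}$, which is impossible. Thus $I\subseteq K$, and
\[
  \dist(\Coxeter{r})=|W_K|\ge|W_I|\ge d_r. \qedhere
\]
\end{proof}

\begin{remark}
The maps $f_s$ define an action of the $0$-Hecke algebra of $W$ on $R$, and each $\1_{W_K}$ is a common eigenvector for them. Norton \cite{Norton79} showed that the simple modules of this algebra are one-dimensional, so every nonzero invariant subspace contains a common eigenvector. Proposition~\ref{prop:extremal} may be read as a version of this statement that keeps track of Hamming weight.
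\end{remark}

\begin{remark}[Reed--Muller codes]
Let $W=\ZZ_2^m$, and write a codeword as $(u\,|\,u+v)$, with the first half indexed by $H_s$. Its $s$-folding is $(v\,|\,0)$. Thus the alternative between a zero and a nonzero folding is the alternative between $v=0$ and $v\ne0$ in the usual computation of the distance of $RM(r,m)$ \cite[Ch.13]{MS77}.
\end{remark}

\subsection{Example}
Take $W=S_4$ with the adjacent transpositions $s_1,s_2,s_3$ as generators, and let $r=1$, so that $d_1=4$. Adding the indicators of $W_{\{s_1,s_2\}}$ and $W_{\{s_1,s_3\}}$ gives the codeword
\[
  c=s_2+s_2s_1+s_1s_2+s_2s_1s_2+s_3+s_1s_3
\]
of weight $6$. Its support is stable under left multiplication by $s_1$, so $f_{s_1}(c)=0$. Under the $s_2$-folding, the first two terms are shortened, the next two cancel, and the last two are fixed:
\[
  f_{s_2}(c)=e+s_1+s_3+s_1s_3=\1_{W_{\{s_1,s_3\}}}.
\]
This codeword has weight $4$. It is fixed by $f_{s_2}$ and annihilated by $f_{s_1}$ and $f_{s_3}$.

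\section{Concluding remarks}
The proof does not use that the generating cosets have equal rank. For any nonempty family $\mathcal F$ of subsets of $S$, it shows that the span of the vectors $\1_{wW_I}$ with $w\in W$ and $I\in\mathcal F$ has distance $\min_{I\in\mathcal F}|W_I|$.

The same formula holds over any field. To see this, rescale the coordinate $x$ by $(-1)^{\ell(x)}$, which preserves weights and turns $\1_\Omega$ into $a_\Omega=\sum_{x\in\Omega}(-1)^{\ell(x)}x$. In the three cases of Proposition~\ref{prop:invariance}, the vector $f_s(a_\Omega)$ equals $a_\Omega$, $-a_{s\Omega}$, and $0$, respectively. The equality $f_s(c)=0$ still forces the support of $c$ to be stable under $s$, so the proof of Proposition~\ref{prop:extremal} gives a minimum-weight codeword with support $W_K$. Its coordinates have a nonzero sum over $W_{K^c}$, whereas this sum vanishes for $a_{wW_I}$ unless $I\subseteq K$.

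Our argument concerns only the distance. It does not provide the majority-logic decoder of \cite{BGX} or the description of the quotients $\Coxeter{r}/\Coxeter{r-1}$ given there. One may ask whether foldings lead to a recursive decoder for Coxeter codes, as the $(u\,|\,u+v)$ decomposition does for Reed--Muller codes.

\end{document}
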